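\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\newterm}{\textsf}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sJ}{\mathsf J}
\newcommand{\ff}{\mathfrak f}

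\title[Rouquier dimension of non-normal toric varieties]{Codimension bounds the excess Rouquier dimension of a non-normal toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a toric subvariety, not necessarily normal, of codimension $c$ in a normal toric variety. We show that the Rouquier dimension of $D^b(X)$ exceeds $\dim X$ by at most a constant depending only on $c$. The constant is $0$ for $c=0$, which is the theorem of Favero--Huang and Hanlon--Hicks--Lazarev. Its optimal value is $1$ for $c=1$ and is at least $2c-1$ in general. The proof turns resolving the diagonal into a problem about convex sets in a $c$-dimensional torus, which we solve with the geometry of numbers.
\end{abstract}

\maketitle

\section{Introduction}

An object $G$ of a triangulated category has \newterm{generation time} at most $r$ if every object can be built from $G$ using shifts, finite sums, summands and $r$ cones. The least such $r$ over all $G$ is the \newterm{Rouquier dimension} \cite{Rou08}. For the bounded derived category of a variety $X$, Rouquier proved that $\rdim D^b(X)\geq\dim X$, and Orlov conjectured equality when $X$ is smooth \cite{Orl09}. Favero--Huang \cite{FH23} and, independently, Hanlon--Hicks--Lazarev \cite{HHL24} established the following case.

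\begin{theorem}[\cite{FH23,HHL24}]\label{thm: FH}
If $X$ is a normal toric variety, then $\rdim D^b(X)=\dim X$.
\end{theorem}

This paper concerns what happens without normality. By a \newterm{toric subvariety} of a normal toric variety $Y$ we mean the closure of a subtorus of the dense torus. Every affine toric variety $\operatorname{Spec}k[S]$ is of this form, and so is the projective toric variety of any finite set of lattice points. Equality fails in this generality: the lower bounds of \cite{BIKO10} show that monomial curves have arbitrarily large Rouquier dimension (see also \cite[Example 2.17]{BC23}). The upper bounds for singular varieties in \cite{BFK12,DT15,LO25} involve the Jacobian ideal or the conductor, so they depend on the exponents in the equations. We prove that the excess $\rdim D^b(X)-\dim X$ is controlled by the codimension alone.

\begin{theorem}[=Corollaries \ref{cor: general} and \ref{cor: split}]\label{thm: main}
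Let $X$ be a toric subvariety of codimension $c$ in a normal toric variety $Y$. Then
\[
\dim X\ \leq\ \rdim D^b(X)\ \leq\ \dim X+f(c),
\]
where $f(0)=0$, $f(1)=1$, and $f(c)=(2c)^{9c}$ for $c\geq2$.
\end{theorem}

Theorem \ref{thm: FH} is the case $c=0$. The characteristic is arbitrary, and $Y$ need not be smooth, simplicial or quasi-projective. In particular, $\dim X$ and $c$ do not bound the embedding dimension of $X$. Nor does $X$ have to be Cohen--Macaulay, even if $c=1$. For example, the affine cone over $(s^{a+b}:s^at^b:s^bt^a:t^{a+b})$ is a toric divisor in the quadric cone, so its Rouquier dimension is at most $3$ for all coprime $a,b>0$. Theorem \ref{thm: main} may be compared with the bound $2^c-1$ of Peeva--Sturmfels for the projective dimension of the quotient by a lattice ideal of codimension $c$ \cite{PS98}.

For one class of embeddings we obtain the optimal constant in every codimension. Let $L$ be the lattice of characters that are trivial on the subtorus. Call $X\subseteq Y$ \newterm{split} if $L$ has a basis such that each ray of the fan of $Y$ pairs nontrivially with at most one basis vector. Every toric divisor $X\subset Y$ is split.

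\begin{theorem}[=Corollary \ref{cor: split} and Example \ref{ex: sharp}]\label{thm: sharp}
If $X\subset Y$ is split of codimension $c\geq1$, then $\rdim D^b(X)\leq\dim X+2c-1$. For all $d\geq c\geq1$, equality holds for some split $X$ of dimension $d$.
\end{theorem}

Thus $f(1)=1$ cannot be improved, and any valid $f$ satisfies $f(c)\geq2c-1$. We do not expect our value of $f(c)$ to be close to optimal for $c\geq2$, and we have not been able to answer the following.

\begin{question}
Is $\rdim D^b(X)\leq\dim X+2c-1$ for every toric subvariety of codimension $c\geq2$ in a normal toric variety?
\end{question}

We work with cellular resolutions of the diagonal, in the tradition of \cite{BS98,Bon06,HHL24}. For normal $X$, such a resolution is supported on a real torus of dimension $\dim X$. In general, each point of that torus carries a further problem, namely to resolve the relation ``the Minkowski sum $K_1+K_2$ contains a lattice point'' on pairs of convex sets in $\RR^c$. This problem depends only on $c$. We solve it in Section \ref{sec: convex} and return to toric varieties in Section \ref{sec: toric}.

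\section*{Notation and conventions}
\begin{itemize}
\item The field $k$ is algebraically closed, and $D^b(X)=D^b(\operatorname{coh}X)$. Chains have coefficients in $k$.
\item $\langle G\rangle_{r+1}$ consists of the objects built from $G$ with at most $r$ cones. Its analogue in $D_{qc}(X)$, with arbitrary direct sums allowed, is $\overline{\langle G\rangle}_{r+1}$. For $G\in D^b(X)$ one has
\begin{equation}\label{eq: big small}
\overline{\langle G\rangle}_{r+1}\cap D^b(X)=\langle G\rangle_{r+1};
\end{equation}
see \cite[\S2]{Nee21} and \cite[Remark 2.8]{LO25}.
\item The support function of a bounded convex set $K$ is $h_K(\xi)=\sup_K\xi$. Ellipsoids are closed, full-dimensional and centered at the origin.
\end{itemize}

\section{Rectangular resolutions for convex sets in a torus}\label{sec: convex}

Let $L$ be a lattice of rank $c$ and $V=L\otimes\RR$. Let $\cP$ be the set of nonempty bounded open convex subsets of $V$, with the preorder
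\[
K\leq K'\iff K+l\subseteq K'\text{ for some }l\in L.
\]
A \newterm{bimodule} is a functor from the preordered set $\cP\times\cP$ to vector spaces. Each upward closed subset of $\cP\times\cP$ is the support of a unique subfunctor of the constant bimodule $k$. We write $\sR\subseteq k$ for the subfunctor supported on the pairs with $(K_1+K_2)\cap L\neq\emptyset$.

\begin{definition}
A \newterm{rectangle} is the subfunctor of $k$ supported on $\mathcal U\times\mathcal U'$, where $\mathcal U,\mathcal U'\subseteq\cP$ are upward closed. A complex of bimodules is \newterm{$r$-rectangular} if it is a filtered colimit of complexes in homological degrees $0,\dots,r$ whose terms are finite direct sums of rectangles.
\end{definition}

The goal of this section is to show that $\sR$ is a retract, in the derived category of bimodules, of an $r$-rectangular complex for some finite $r$. If $c=0$, then $\sR$ is itself a rectangle, so we assume $c\geq1$. Rectangular complexes will come from the following construction.

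\begin{lemma}\label{lem: chains}
Let $P$ be a countable disjoint union of smooth manifolds of dimension at most $r$. Let $A$ and $B$ be order-preserving maps from $\cP$ to the open subsets of $P$. Then the singular chain complex $(K_1,K_2)\mapsto S_*(A(K_1)\cap B(K_2))$ is linked to an $r$-rectangular complex by quasi-isomorphisms that preserve the augmentations to $k$.
\end{lemma}
\begin{proof}
Triangulate $P$ and exhaust it by finite subcomplexes $P_1\subseteq P_2\subseteq\cdots$. Let $\sN_i(K_1,K_2)$ be the chain complex on those closed simplices of the $i$th barycentric subdivision of $P_i$ that lie in $A(K_1)\cap B(K_2)$. A simplex $q$ contributes the rectangle on $\{K:q\subseteq A(K)\}\times\{K:q\subseteq B(K)\}$, and subdivision gives maps $\sN_i\to\sN_{i+1}$.

Both $S_*$ and $\varinjlim\sN_i$ map naturally to the colimit of $S_*$ along the subdivision operator. The first map is a quasi-isomorphism because subdivision is homotopic to the identity. The second is one because each compact subset of the open set $A(K_1)\cap B(K_2)$ is covered by the simplices of $\sN_i(K_1,K_2)$ for $i\gg0$.
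\end{proof}

A \newterm{flat} is an affine subspace $F=p+V_F$ of $V$, where $p\in L$ and $V_F$ is spanned by $L\cap V_F$. Let $U_F$ be the set of nonzero linear forms on $V_F$ that are integral on $L\cap V_F$. We use two classical results.
\begin{itemize}
\item John's theorem \cite{Joh48}: an $m$-dimensional convex body lies between $x+E$ and $x+mE$ for some point $x$ and ellipsoid $E$. If it is symmetric about the origin, it lies between $E$ and $\sqrt m\,E$ for some $E$.
\item Transference \cite[Theorem 2.2]{Ban93}: for a Euclidean lattice of rank $j$, the covering radius times the length of a shortest nonzero dual vector is at most $j/2$.
\end{itemize}
The next lemma is a form of the flatness theorem (compare \cite{KL88}).

\begin{lemma}\label{lem: flatness}
Let $\Gamma$ be a nonempty convex subset of a flat $F$. Suppose that $E\subseteq V_F$ is an ellipsoid with $2E\subseteq\Gamma-\Gamma$ and $h_E(u)\geq c^2$ for all $u\in U_F$. Then $\Gamma\cap L\neq\emptyset$.
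\end{lemma}
\begin{proof}
We may assume $j=\dim F\geq1$. Choose conjugate semi-axes $v_1,\dots,v_j$ of $E$ and points $x_i$ with $x_i\pm v_i\in\Gamma$. The Minkowski average of the $j$ segments $[x_i-v_i,x_i+v_i]$ lies in $\Gamma$ and contains a translate of $E/j$. For the Euclidean norm with unit ball $E/j$, every $u\in U_F$ has length at least $c^2/j\geq j$. Hence the covering radius of $L\cap V_F$ is at most $1/2$, and that translate contains a lattice point.
\end{proof}

\begin{definition}
Put $w=8c^4$. A flat $F$ is \newterm{wide} for $(K_1,K_2)\in\cP\times\cP$ if $\Gamma=(K_1+K_2)\cap F$ is nonempty and $h_{\Gamma-\Gamma}(u)>w$ for all $u\in U_F$.
\end{definition}

In particular, the wide flats of dimension zero are the lattice points of $K_1+K_2$. For each flat $F$ we now construct a space whose points certify, through separate conditions on $K_1$ and on $K_2$, that $K_1+K_2$ contains a lattice point of $F$. Set
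\[
W_F=\{(v_1,v_2)\in V\oplus V: v_1+v_2\in V_F\},\qquad s(v_1,v_2)=v_1+v_2.
\]
Let $\mathcal E_F$ be the set of ellipsoids $E\subseteq W_F$ with $h_E(u\circ s)>c^2$ for all $u\in U_F$. The map $E\mapsto h_E^2$ identifies $\mathcal E_F$ with a convex set of quadratic forms on $W_F^*$. This set is open, since a norm attains its infimum on the nonzero vectors of a lattice. Thus
\[
P_F=(V/V_F)\times\mathcal E_F
\]
is a manifold of dimension at most $c+c(2c+1)\leq4c^2$. The group $L$ acts on it by translating the first factor. For $K\in\cP$ and a coset $z\in V/V_F$, put
\[
D(K,z)=\{v\in V: x+v\in K\text{ and }x-v\in K\text{ for some }x\in z\}.
\]
The set $\{(z,v):v\in D(K,z)\}$ is open and convex, being the image of an open convex set under a linear surjection. Hence
\begin{align*}
A_F(K)&=\{(z,E)\in P_F:\pr_1E\subseteq D(K,z)\},\\
B_F(K)&=\{(z,E)\in P_F:\pr_2E\subseteq D(K,F-z)\}
\end{align*}
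are open. They are monotone for inclusions of $K$ and are unchanged when $K$ is translated along $V_F$. For $l\in L$ they satisfy
\begin{equation}\label{eq: equivariance}
A_F(K+l)=A_F(K)+l,\qquad B_F(K+l)=B_F(K)-l.
\end{equation}

\begin{lemma}\label{lem: certificates}
Let $F$ be a flat.
\begin{enumerate}
\item If $A_F(K_1)\cap B_F(K_2)\neq\emptyset$, then $(K_1+K_2)\cap F$ contains a lattice point.
\item To each pair for which $F$ is wide one can assign a contractible subspace $\Omega_F(K_1,K_2)\subseteq A_F(K_1)\cap B_F(K_2)$. The assignment is monotone for inclusions, is unchanged when $K_1$ or $K_2$ is translated along $V_F$, and satisfies $\Omega_F(K_1+l,K_2-l)=\Omega_F(K_1,K_2)+l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma=(K_1+K_2)\cap F$ and
\[
D(z)=W_F\cap\big(D(K_1,z)\times D(K_2,F-z)\big).
\]
This is a bounded, symmetric, open convex subset of $W_F$, possibly empty. A point $(z,E)\in P_F$ lies in $A_F(K_1)\cap B_F(K_2)$ exactly when $E\subseteq D(z)$.

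(1) Let $E\subseteq D(z)$ and $v\in E$. There are $x_1\in z$ and $x_2\in F-z$ with $x_i\pm v_i\in K_i$, so $x_1+x_2\pm s(v)\in\Gamma$. Hence $\Gamma\neq\emptyset$ and $2s(E)\subseteq\Gamma-\Gamma$. Now apply Lemma \ref{lem: flatness} to $s(E)$.

(2) Define
\begin{align*}
Z&=\{z: D(z)\neq\emptyset\text{ and }h_{D(z)}(u\circ s)>2c^3\text{ for all }u\in U_F\},\\
\Omega_F(K_1,K_2)&=\{(z,E)\in P_F: z\in Z,\ E\subseteq D(z)\}.
\end{align*}
Monotonicity and the translation rules are immediate, so it remains to prove contractibility.

The set $Z$ is convex because $\{(z,v):v\in D(z)\}$ is convex. It is also open. Indeed, for $z\in Z$ the strict inequalities still hold for the compact set $\lambda\overline{D(z)}$ with some $\lambda<1$, and this set lies in $D(z')$ for $z'$ near $z$.

To see that $Z\neq\emptyset$, consider $\mathfrak B=\{(x_1,x_2)\in K_1\times K_2:x_1+x_2\in F\}$, which is open in a coset of $W_F$. John's theorem gives $x+E_1\subseteq\overline{\mathfrak B}\subseteq x+2cE_1$. For $z=x_1+V_F$, the interior of $E_1$ lies in $D(z)$. The sum map sends $\mathfrak B$ onto $\Gamma$, so for $u\in U_F$ we have
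\[
8c^4<h_{\Gamma-\Gamma}(u)\leq4c\,h_{E_1}(u\circ s)\leq4c\,h_{D(z)}(u\circ s).
\]
Thus $z\in Z$.

Finally, fix any $z\in Z$. The inclusion $E\subseteq D(z)$ means that $h_E(\xi)^2<h_{D(z)}(\xi)^2$ for all $\xi\neq0$, so the fiber of $\Omega_F$ over $z$ is convex. Choose $E_0$ with $E_0\subseteq\overline{D(z)}\subseteq\sqrt{2c}\,E_0$. Then $E_0/\sqrt{2c}$ lies in $D(z)$ and has support function at least $h_{D(z)}/2c$, so the fiber is nonempty. Since $\Omega_F$ is open, a partition of unity gives a continuous section over $Z$. Straight lines in the fibers then retract $\Omega_F$ onto a copy of the convex set $Z$.
\end{proof}

\begin{lemma}\label{lem: count}
Suppose $(K_1+K_2)\cap L\neq\emptyset$, and let $j$ be the largest dimension of a wide flat. Then the number $m$ of wide flats of dimension $j$ is at most $w^c$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: certificates}, each wide flat $F$ contains a lattice point $p_F$ of $K_1+K_2$. If $m>w^c$, there are distinct wide flats $F,F'$ of dimension $j$ with $p_F-p_{F'}\in wL$. Their affine span $F''$ is a flat of dimension greater than $j$. Let $\Gamma=(K_1+K_2)\cap F''$ and $u\in U_{F''}$. If $u$ is nonzero on $V_F$ or on $V_{F'}$, then $h_{\Gamma-\Gamma}(u)>w$, since $F$ and $F'$ are wide. Otherwise $u(p_F-p_{F'})$ is a nonzero multiple of $w$, and again $h_{\Gamma-\Gamma}(u)>w$, since $\Gamma$ is open in $F''$. So $F''$ is wide, a contradiction.
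\end{proof}

We call $(j,m)$ the \newterm{type} of the pair $(K_1,K_2)$. Fix $t=(j,m)$ with $0\leq j\leq c$ and $1\leq m\leq w^c$. Let $\ff$ run through representatives of the $L$-orbits of $m$-element sets of $j$-dimensional flats, and put
\[
L_\ff=L\cap\bigcap_{F\in\ff}V_F,\qquad P_t=\coprod_\ff\Big(\prod_{F\in\ff}P_F\Big)\Big/L.
\]
The diagonal action of $L/L_\ff$ on the product is free and proper, so $P_t$ is a countable disjoint union of manifolds of dimension at most $4c^2m$. Let $A_t(K)$ and $B_t(K)$ be the images in $P_t$ of $\coprod_\ff\prod_FA_F(K)$ and $\coprod_\ff\prod_FB_F(K)$. By \eqref{eq: equivariance}, these open sets are monotone for the preorder on $\cP$. Define
\[
\sC_t(K_1,K_2)=S_*(A_t(K_1)\cap B_t(K_2)).
\]
If this complex is nonzero, then $A_F(K_1)$ meets $B_F(K_2+l)$ for some $F$ and $l$. By Lemma \ref{lem: certificates}(1), $\sC_t$ therefore vanishes outside the support of $\sR$, and its augmentation is a map $\sC_t\to\sR$.

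\begin{lemma}\label{lem: local section}
There is a nonnegatively graded chain complex of bimodules $\widetilde\sC_t$, vanishing outside the support of $\sR$, and a map $\widetilde\sC_t\to\sC_t$ such that the composite $\widetilde\sC_t\to\sR$ is a quasi-isomorphism at every pair of type $t$.
\end{lemma}
\begin{proof}
For each $\ff$ define a category $\mathcal I_\ff$. Its objects are the pairs $K=(K_1,K_2)$ for which every $F\in\ff$ is wide. A morphism $K'\to K$ is represented by $(l_1,l_2)\in L^2$ with
\[
K_1'+l_1\subseteq K_1,\qquad K_2'+l_2\subseteq K_2,\qquad l_1+l_2\in L_\ff.
\]
Two representatives are identified if they agree modulo $L_\ff\oplus L_\ff$, and composition is addition. By Lemma \ref{lem: certificates}(2), $\Omega_\ff=\prod_{F\in\ff}\Omega_F$ is a functor from $\mathcal I_\ff$ to contractible spaces, where $(l_1,l_2)$ acts as translation by $l_1$.

For any $K\in\cP\times\cP$, let $\mathcal I_\ff(K)$ be the full subcategory on the objects $K'\leq K$. Using the Bousfield--Kan homotopy colimit, set
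\[
\widetilde\sC_t(K)=\bigoplus_\ff S_*\Big(\hocolim_{\mathcal I_\ff(K)}\Omega_\ff\Big).
\]
This is a functor of $K$, since the subcategories grow with $K$. The projections $\Omega_\ff(K')\to P_t$ commute strictly with all morphisms and land in $A_t(K_1)\cap B_t(K_2)$. They define a natural map from each homotopy colimit to this intersection. This gives $\widetilde\sC_t\to\sC_t$ and the assertion on supports.

Now let $K$ have type $t$. After translating $K_2$ by a lattice vector, we may assume that its set of wide $j$-dimensional flats is one of our representatives, say $\ff_0$. Let $K'\in\mathcal I_\ff(K)$, and take any $l_1,l_2\in L$ with $K_i'+l_i\subseteq K_i$. Then $\ff+l_1+l_2$ consists of $m$ flats that are wide for $K$, so it equals $\ff_0$. Hence $\ff=\ff_0$, and translation by $l_1+l_2$ permutes the finite set $\ff$. A positive multiple of $l_1+l_2$ preserves every $F\in\ff$, so $l_1+l_2\in L_\ff$. Since $l_1$ and $l_2$ were chosen independently, each is unique modulo $L_\ff$.

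We have shown that $\mathcal I_\ff(K)$ is empty for $\ff\neq\ff_0$ and that $K$ is a terminal object of $\mathcal I_{\ff_0}(K)$. So $\widetilde\sC_t(K)$ computes the homology of the contractible space $\Omega_{\ff_0}(K)$.
\end{proof}

We combine the different types by a fiberwise join, as in Schwarz's theory of the genus of a fibration \cite{Sch66}.

\begin{theorem}\label{thm: convex}
In the derived category of bimodules, $\sR$ is a retract of an $r$-rectangular complex with $r\leq10c^3(8c^4)^{2c}$. In particular, $r\leq(2c)^{9c}$ for $c\geq2$.
\end{theorem}
\begin{proof}
For an augmented chain complex $\sC\to k$, let $\sC^+$ be the cone, with $k$ in degree $0$. Define augmented complexes $\sJ$ and $\widetilde\sJ$ by the pointwise tensor products
\[
\sJ^+=\bigotimes_t\sC_t^+,\qquad\widetilde\sJ^+=\bigotimes_t\widetilde\sC_t^+,
\]
taken over all $t=(j,m)$ with $0\leq j\leq c$ and $1\leq m\leq w^c$. Both $\sJ$ and $\widetilde\sJ$ vanish outside the support of $\sR$, so we have maps
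\[
\widetilde\sJ\longrightarrow\sJ\longrightarrow\sR.
\]
By Lemma \ref{lem: count}, every pair $K$ in the support of $\sR$ has one of these types $t$. For that $t$, the complex $\widetilde\sC_t^+(K)$ is exact by Lemma \ref{lem: local section}, hence so is $\widetilde\sJ^+(K)$. Therefore $\widetilde\sJ\to\sR$ is a quasi-isomorphism, and $\sR$ is a retract of $\sJ$.

Pointwise tensor products preserve quasi-isomorphisms, filtered colimits and rectangles. By Lemma \ref{lem: chains}, $\sJ$ is thus quasi-isomorphic to an $r$-rectangular complex with
\[
r+1=\sum_{(j,m)}(4c^2m+1)\leq(c+1)w^c\cdot5c^2w^c\leq10c^3w^{2c}.
\]
Finally, $w^{2c}=(2c)^{8c}/4^c$, and $10c^3\leq(8c)^c$ for $c\geq2$.
\end{proof}

\section{Application to toric subvarieties}\label{sec: toric}

Let $Y$ be the normal toric variety of a fan $\Sigma$, with character lattice $M$ and primitive ray generators $u_\rho$. Let $L\subseteq M$ be a saturated sublattice of rank $c$. Fix a splitting $M=M'\oplus L$, and let $\pi\colon M_\RR=M'_\RR\oplus V\to M'_\RR$ be the projection. Let $X\subseteq Y$ be the closure of the subtorus $\operatorname{Spec}k[M/L]$, and put $d=\dim X$. Then $X$ is covered by the affine open sets
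\[
X_\sigma=\operatorname{Spec}k[S_\sigma],\qquad S_\sigma=\pi(\sigma^\vee\cap M)\qquad(\sigma\in\Sigma),
\]
and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$.

We first construct a functor from bimodules to complexes of sheaves on $X\times X$. For $\sigma\in\Sigma$ and a closed simplex $e\subseteq M'_\RR$, consider the open convex sets
\[
C_\sigma=\{x\in M_\RR:\langle x,u_\rho\rangle>-\tfrac12\text{ for all }\rho\in\sigma(1)\},\qquad
\Pi_\sigma(e)=\{v\in V:e\times\{v\}\subseteq C_\sigma\}.
\]
For an open convex set $\Pi\subseteq V$, put
\[
[\Pi]=\{K\in\cP:\overline K+l\subseteq\Pi\text{ for some }l\in L\}.
\]
This subset of $\cP$ is directed if $\Pi\neq\emptyset$ and empty otherwise. Hence
\[
\sN[\Pi,\Pi']:=\varinjlim_{[\Pi]\times[\Pi']}\sN
\]
is an exact, colimit-preserving functor of the bimodule $\sN$.

If $m=(m',l)\in\sigma^\vee\cap M$, then $\Pi_\sigma(e)+l\subseteq\Pi_\sigma(e+m')$, and so $[\Pi_\sigma(e)]\subseteq[\Pi_\sigma(e+m')]$. The last inclusion does not depend on $l$. These inclusions therefore make
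\begin{equation}\label{eq: sections}
\bigoplus_{a,b\in M'}\sN[\Pi_\sigma(a+e),\Pi_\tau(b-e)]
\end{equation}
a graded module over $k[S_\sigma]\otimes k[S_\tau]$.

\begin{lemma}\label{lem: sheaf}
The modules \eqref{eq: sections} are the sections over $X_\sigma\times X_\tau$ of a quasi-coherent sheaf $\Phi_e(\sN)$ on $X\times X$. If $\sN$ is a rectangle, then $\Phi_e(\sN)=\mathcal A\boxtimes\mathcal B$ for coherent sheaves $\mathcal A,\mathcal B$ on $X$.
\end{lemma}
\begin{proof}
A face of $\sigma$ has the form $\sigma'=\sigma\cap m^\perp$ with $m=(m',l)\in\sigma^\vee\cap M$. Since $e$ is compact, $\Pi_{\sigma'}(e)$ is the increasing union of the sets $\Pi_\sigma(e+\nu m')-\nu l$ for $\nu\in\mathbb N$. Hence $[\Pi_{\sigma'}(e)]=\bigcup_\nu[\Pi_\sigma(e+\nu m')]$. This says that replacing $\sigma$ by $\sigma'$ in \eqref{eq: sections} inverts the monomial $\chi^{m'}$. The same holds for $\tau$, so the modules glue.

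If $\sN$ is the rectangle on $\mathcal U\times\mathcal U'$, then \eqref{eq: sections} is a tensor product. Its first factor is spanned by the monomials $\chi^a$ for which $[\Pi_\sigma(a+e)]$ meets $\mathcal U$. Such $a$ satisfy $a+e\subseteq\pi(C_\sigma)$, so they lie in one lattice translate of the full-dimensional cone $\pi(\sigma^\vee)$. The first factor is thus a submodule of a monomial multiple of the normalization of $k[S_\sigma]$, and is finitely generated. The second factor is treated in the same way.
\end{proof}

An inclusion $e'\subseteq e$ induces a map $\Phi_e\to\Phi_{e'}$. For $a\in M'$, reindexing \eqref{eq: sections} identifies $\Phi_{e+a}$ with $\Phi_e$. So for an $M'$-periodic triangulation $\cT$ of $M'_\RR$, the simplicial boundary defines a complex $\Phi_\cT(\sN)$ with terms
\[
\Phi_\cT(\sN)_i=\bigoplus_{e\in\cT/M',\ \dim e=i}\Phi_e(\sN)\qquad(0\leq i\leq d).
\]
Let $\cT_j$ be the $j$th barycentric subdivision of $\cT$, and let $\Phi(\sN)=\varinjlim_j\Phi_{\cT_j}(\sN)$ be the colimit along the subdivision chain maps. We extend $\Phi_{\cT_j}$ and $\Phi$ to complexes of bimodules by totalization. They preserve quasi-isomorphisms and filtered colimits.

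\begin{lemma}\label{lem: diagonal}
$\Phi(\sR)$ is quasi-isomorphic to the structure sheaf $\cO_\Delta$ of the diagonal.
\end{lemma}
\begin{proof}
The space $\sR[\Pi,\Pi']$ is $k$ if $\Pi+\Pi'$ meets $L$, and is $0$ otherwise. Fix $\sigma,\tau\in\Sigma$ and $\mu\in M'$. Consider the part of total degree $a+b=\mu$ in the sections of $\Phi_{\cT_j}(\sR)$ over $X_\sigma\times X_\tau$. It is the chain complex of the subcomplex of $\cT_j$ formed by the simplices $e$ with
\[
e\times\{v\}\subseteq C_\sigma\cap\big((\mu,l)-C_\tau\big)\quad\text{for some }v\in V\text{ and }l\in L.
\]
These subcomplexes lie in the open set
\[
O=\bigcup_{l\in L}O_l,\qquad O_l=\pi\Big(C_\sigma\cap\big((\mu,l)-C_\tau\big)\Big).
\]
By the Lebesgue number lemma, they contain any given compact subset of $O$ for $j\gg0$. The colimit over $j$ therefore computes $H_*(O)$.

If $O_l\neq\emptyset$, then $\langle(\mu,l),u_\rho\rangle>-1$ for every ray $\rho$ of $\sigma\cap\tau$. These numbers are integers, so $(\mu,l)\in(\sigma\cap\tau)^\vee$. For the converse, the separation lemma for fans gives $m\in\sigma^\vee\cap(-\tau^\vee)$ with $\sigma\cap m^\perp=\sigma\cap\tau=\tau\cap m^\perp$. If $(\mu,l)\in(\sigma\cap\tau)^\vee$, then for all $\nu\gg0$,
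\[
\tfrac12(\mu,l)+\nu m\in C_\sigma,\qquad\tfrac12(\mu,l)-\nu m\in C_\tau,
\]
and hence $\frac12\mu+\nu\pi(m)\in O_l$. This point does not depend on $l$. So any finitely many of the nonempty convex sets $O_l$ have a common point, and their union is star-shaped.

It follows that $O$ has the homology of a point if $\mu\in S_{\sigma\cap\tau}$, and is empty otherwise. The augmentation $\chi^a\otimes\chi^b\mapsto\chi^{a+b}$ on vertices is thus a quasi-isomorphism onto $k[S_{\sigma\cap\tau}]=\Gamma(X_\sigma\times X_\tau,\cO_\Delta)$. It is $k[S_\sigma]\otimes k[S_\tau]$-linear and compatible with restriction.
\end{proof}

\begin{lemma}\label{lem: finite stage}
Let $\sN=\varinjlim\sN_i$ be an $r$-rectangular complex, presented as in the definition. If $\cO_\Delta$ is a retract of $\Phi(\sN)$ in $D_{qc}(X\times X)$, then it is a retract of some $\Phi_{\cT_j}(\sN_i)$, and $\rdim D^b(X)\leq d+r$.
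\end{lemma}
\begin{proof}
Since $\cO_\Delta$ is a coherent sheaf on a noetherian scheme, $\Hom(\cO_\Delta,-)$ commutes with filtered colimits of uniformly bounded complexes of quasi-coherent sheaves. The section $\cO_\Delta\to\Phi(\sN)$ therefore factors through some $\mathcal K=\Phi_{\cT_j}(\sN_i)$, which proves the first claim.

By Lemma \ref{lem: sheaf}, $\mathcal K$ has $d+r+1$ terms, each a finite sum of sheaves $\mathcal A\boxtimes\mathcal B$. Let $G$ be the sum of the sheaves $\mathcal B$ that occur, and let $\mathcal F\in D^b(X)$. The integral transform with kernel $\mathcal A\boxtimes\mathcal B$ sends $\mathcal F$ to $R\Gamma(\mathcal F\otimes^L\mathcal A)\otimes_k\mathcal B$, a direct sum of shifts of $\mathcal B$. As $\mathcal F$ is a retract of its transform with kernel $\mathcal K$, it lies in $\overline{\langle G\rangle}_{d+r+1}$. We conclude by \eqref{eq: big small}.
\end{proof}

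\begin{corollary}\label{cor: general}
We have $\rdim D^b(X)\geq d$, with equality if $c=0$. If $c\geq2$, then
\[
\rdim D^b(X)\leq d+(2c)^{9c}.
\]
\end{corollary}
\begin{proof}
The lower bound holds for every variety \cite[Proposition 7.16]{Rou08}. The bimodule $\sR$ is a retract of an $r$-rectangular complex, with $r=0$ if $c=0$, and with $r\leq(2c)^{9c}$ if $c\geq2$ by Theorem \ref{thm: convex}. Apply $\Phi$ and use Lemmas \ref{lem: diagonal} and \ref{lem: finite stage}.
\end{proof}

In the split case, Theorem \ref{thm: convex} can be replaced by an explicit construction with $r=2c$. One more cone is then saved because quivers of type $A$ have finite representation type.

\begin{corollary}\label{cor: split}
If $X\subset Y$ is split and $c\geq1$, then $\rdim D^b(X)\leq d+2c-1$. In particular, $\rdim D^b(X)\leq d+1$ whenever $c=1$.
\end{corollary}
\begin{proof}
Identify $L$ with $\mathbb Z^c$ using a basis as in the definition of a split embedding. Each inequality defining $\Pi_\sigma(e)$ involves at most one coordinate, so $\Pi_\sigma(e)$ is a box, that is, a product of intervals. Bounded boxes are then cofinal in $[\Pi_\sigma(e)]$.

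For a nonempty open interval $I$, let $H(I)\subseteq\RR^2$ be the interior of the convex hull of the arc $\exp(2\pi\sqrt{-1}\,I)$. Two open arcs either share a subarc or are separated by a chord. So $H(I)$ meets $H(-I')$ if and only if $I+I'$ contains an integer. For $K\in\cP$, put
\[
H(K)=\prod_{i=1}^cH(\pr_iK)\subseteq[-1,1]^{2c}.
\]
Let $\sR'\subseteq k$ be supported on the pairs with $H(K_1)\cap H(-K_2)\neq\emptyset$. The inclusion $\sR\subseteq\sR'$ is an equality on pairs of boxes, so $\Phi(\sR)=\Phi(\sR')$.

Divide $[-1,1]^{2c}$ into cubes of side $2^{-i}$. Let $\sN_i(K_1,K_2)$ be the cellular chain complex on the closed cells contained in the open convex set $H(K_1)\cap H(-K_2)$. As in Lemma \ref{lem: chains}, $\sN=\varinjlim\sN_i$ is $2c$-rectangular and computes the homology of this set. Hence
\begin{align*}
\Phi(\sN)&\simeq\Phi(\sR')&&\text{by convexity}\\
&=\Phi(\sR)&&\text{since boxes are cofinal}\\
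&\simeq\cO_\Delta&&\text{by Lemma \ref{lem: diagonal}.}
\end{align*}
By Lemma \ref{lem: finite stage}, $\cO_\Delta$ is a retract of some $\mathcal K=\Phi_{\cT_j}(\sN_i)$.

The summands of $\mathcal K$ are indexed by triples $(e,q',q)$. Here $e\in\cT_j/M'$, $q'$ is a cell of $[-1,1]^{2c-1}$, and $q$ is a cell of the last factor $[-1,1]$. Filter $\mathcal K$ by $\dim e+\dim q'$, which takes $d+2c$ values. Each graded piece is a finite direct sum, over pairs $(e,q')$, of shifts of two-term complexes
\begin{equation}\label{eq: zigzag}
\bigoplus_{\dim q=1}\mathcal A_q\boxtimes\mathcal B_q\longrightarrow\bigoplus_{\dim q=0}\mathcal A_q\boxtimes\mathcal B_q.
\end{equation}
The cells $q$ are the vertices of a quiver $Q$ of type $A$, with an arrow from each interval to its two endpoints. Along each arrow we have inclusions of the sheaves $\mathcal A_q$ and of the sheaves $\mathcal B_q$. The differential in \eqref{eq: zigzag} is the signed sum of their box products.

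For a complex $N$ of representations of $Q$, put
\[
\Theta(N)=\Cone\Big(\bigoplus_{\dim q=1}N_q\otimes_k\mathcal B_q\longrightarrow\bigoplus_{\dim q=0}N_q\otimes_k\mathcal B_q\Big).
\]
The functor $\Theta$ preserves quasi-isomorphisms, shifts and direct sums. The transform of $\mathcal F\in D^b(X)$ with kernel \eqref{eq: zigzag} is $\Theta(N)$, where $N_q=R\Gamma(\mathcal F\otimes^L\mathcal A_q)$ is computed from one flat resolution of $\mathcal F$ and one \v Cech cover.

The path algebra of $Q$ is hereditary, so $N$ is the sum of its shifted cohomology groups. It also has finite representation type, so every module, of any dimension, is a direct sum of the finitely many finite-dimensional indecomposables $I$ \cite{RT74}. Thus $\Theta(N)$ is a direct sum of shifts of the objects $\Theta(I)\in D^b(X)$. Let $G$ be the sum of all $\Theta(I)$, over all pairs $(e,q')$. Then $\mathcal F\in\overline{\langle G\rangle}_{d+2c}$, and \eqref{eq: big small} finishes the proof.
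\end{proof}

It remains to show that Corollary \ref{cor: split} is sharp. Recall that a morphism is \newterm{$G$-ghost} if $\Hom^*(G,-)$ annihilates it. By the ghost lemma \cite[Lemma 4.11]{Rou08}, a nonzero composite of $r$ such morphisms forces the generation time of $G$ to be at least $r$. We concatenate two known sources of ghosts: families of modules, as in Oppermann \cite{Opp09}, and Koszul objects, as in Bergh--Iyengar--Krause--Oppermann \cite{BIKO10} and Letz \cite[\S2]{Let25}.

\begin{lemma}\label{lem: lower}
Let $T=k[x_1,\dots,x_n]$ and $R=T/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular sequence in $(x_1,\dots,x_n)^{2n}$. Then $\rdim D^b(R)\geq n+c-1$.
\end{lemma}
\begin{proof}
The cohomology operators $\xi_1,\dots,\xi_c$, of degree $2$, act centrally on $D^b(R)$. All graded $\Hom$ modules are finitely generated over $R[\xi]$ \cite{Gul74}. Fix $G\in D^b(R)$.

Let $S=k[s_2,\dots,s_n]$, and make $\mathcal M=S[t]/(t^n)$ an $R$-algebra by $x_1\mapsto t$ and $x_i\mapsto s_it$. The same finiteness theorem, applied to $R\otimes S$, shows that $\Ext_R^*(G,\mathcal M)$ is finitely generated over $(R\otimes S)[\xi]$. By generic freeness, $\RHom_R(G,\mathcal M)$ is a direct sum of shifts of projective modules over some nonempty affine open subset of $\operatorname{Spec}S$. Choose a closed point $\lambda$ of this subset, and put
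\[
E=\mathcal M\otimes_Sk_\lambda=T/J,\qquad J=(x_1^n,y_2,\dots,y_n),\quad y_i=x_i-\lambda_ix_1.
\]
Tensoring $\mathcal M$ with the class $\partial/\partial s_i\in\Ext^1_S(k_\lambda,k_\lambda)$ gives $\eta_i\colon E\to E[1]$. Each $\eta_i$ is $G$-ghost, by the choice of $\lambda$ and the natural isomorphism
\[
\RHom_R(G,\mathcal M\otimes_Sk_\lambda)\cong\RHom_R(G,\mathcal M)\otimes^L_Sk_\lambda.
\]
In $\Ext_T^*(E,E)=\bigwedge_E(J/J^2)^*$, the class $\eta_i$ becomes $\pm x_1y_i^*$. So $\eta=\eta_2\cdots\eta_n$ becomes $\pm x_1^{n-1}y_2^*\wedge\dots\wedge y_n^*$, which is nonzero.

Since $f_i\in J^2$, the differentials in Tate's $R$-free resolution of $E$ \cite[Theorem 4]{Tat57} have entries in $J$. Hence $\Ext_R^*(E,E)\cong\Ext_T^*(E,E)\otimes_kk[\xi]$ as a $k[\xi]$-module, and restriction to $T$ is reduction modulo $(\xi)$. Consequently, for all $a_1,\dots,a_c\geq0$,
\begin{equation}\label{eq: nonzero}
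\xi_1^{a_1}\cdots\xi_c^{a_c}\,\eta\notin(\xi_1^{a_1+1},\dots,\xi_c^{a_c+1})\Ext_R^*(E,E).
\end{equation}

Starting from $E_0=E$, form exact triangles
\[
E_i\xrightarrow{\ \epsilon_i\ }E_{i-1}\xrightarrow{\ \xi_i^{a_i+1}\ }E_{i-1}[2a_i+2]\longrightarrow E_i[1]\qquad(1\leq i\leq c).
\]
Here $a_i$ is chosen so that $\xi_i^{a_i}$ kills the $\xi_i$-power torsion of the noetherian module $\Hom^*(G,E_{i-1})$. Then $\xi_i^{a_i}\epsilon_i$ is $G$-ghost. The $\xi_i^{a_i+1}$ form a regular sequence on $\Ext_R^*(E,E)$. So precomposition with $\epsilon_1\cdots\epsilon_c$ identifies $\Hom^*(E_c,E)$ with the quotient of $\Ext^*_R(E,E)$ by these elements. By \eqref{eq: nonzero}, the composite of the $c$ ghosts $\xi_i^{a_i}\epsilon_i$ with the $n-1$ ghosts $\eta_i$ is nonzero.
\end{proof}

\begin{example}\label{ex: sharp}
Let $d\geq c\geq1$ and $n=d+c$. Let $C\subset\mathbb A^2$ be the monomial curve $x^{2n}=y^{2n+1}$. Then $X=C^c\times\mathbb A^{d-c}\subset\mathbb A^n$ is a split toric subvariety of dimension $d$ and codimension $c$. Corollary \ref{cor: split} and Lemma \ref{lem: lower} give
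\[
\rdim D^b(X)=d+2c-1.
\]
\end{example}

\end{document}
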